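\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\UMD}{\mathrm{UMD}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Vector-valued extrapolation beyond pointwise products]{Vector-valued extensions of operators beyond pointwise products and off the diagonal}
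\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorist and Nieraeth showed that an $m$-(sub)linear operator which is bounded for products of limited range Muckenhoupt weights extends to functions with values in $\UMD$ function spaces $X_1,\dots,X_m$, the target being the pointwise product $X_1\cdots X_m$. Under the same hypothesis on the operator, we replace the pointwise product by any system of $\UMD$ function spaces in which multiplication is bounded. This yields mixed-norm extensions and, for bilinear operators, extensions along positive bilinear maps.

We also solve their problem of vector-valued off-diagonal extrapolation. For operators from $L^p$ to $L^q$ with $p<q$, convexity and concavity suffice and $\UMD$ is not needed. For $p\geq q$ a limited range $\UMD$ condition suffices. Both conditions are necessary when the exponents lie in the Banach range and lie on both sides of $2$.
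\end{abstract}

\keywords{Extrapolation, limited range, off-diagonal, multilinear, UMD, Muckenhoupt weights, Banach function space}
\subjclass[2020]{Primary: 42B25; Secondary: 42B20, 46E30}
\maketitle

\section{Introduction}

Rubio de Francia's extrapolation theorem \cite{Ru82} turns weighted estimates at one exponent into estimates at all exponents. It also produces vector-valued estimates. If a linear operator $T$ satisfies
\[
\|Tf\|_{L^{p_0}(w)}\leq C\,\|f\|_{L^{p_0}(w)}
\]
for one $p_0\in(1,\infty)$ and all $w\in A_{p_0}$, then $T\otimes I_X$ is bounded on $L^p(\R^d;X)$ for all $p\in(1,\infty)$ and all Banach function spaces $X$ with the $\UMD$ property \cite{Ru86}. The scalar theorem has off-diagonal \cite{HMS88}, limited range \cite{AM07} and multilinear \cite{GM04} versions, which were unified by Cruz-Uribe and Martell \cite{CM18}.

After a rescaled vector-valued theorem by Amenta, Lorist and Veraar \cite{ALV19}, the multilinear limited range case was treated by Lorist and Nieraeth \cite{LN19}. Write $\|f\|_{L^p_w}=\|fw\|_{L^p}$, and write $w\in A_{p,(a,b)}$ if $w^p\in A_{p/a}\cap RH_{(b/p)'}$. Their hypothesis is that, for some $p_j\in(p_j^-,p_j^+)$,
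\begin{equation}\label{eq:hyp}
\|T(f_1,\dots,f_m)\|_{L^p_w}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}_{w_j}}\qquad\text{for all } w_j\in A_{p_j,(p_j^-,p_j^+)},
\end{equation}
where $\frac1p=\sum_j\frac1{p_j}$, $w=\prod_jw_j$, and $C$ is an increasing function of the characteristics of the weights. They conclude that
\begin{equation}\label{eq:ext}
\widetilde T(f_1,\dots,f_m)(x,\omega):=T\bigl(f_1(\cdot,\omega),\dots,f_m(\cdot,\omega)\bigr)(x)
\end{equation}
maps $\prod_jL^{p_j}_{w_j}(X_j)$ into $L^p_w(X_1\cdots X_m)$, provided that each $X_j$ satisfies a rescaled $\UMD$ condition, denoted by $\UMD_{p_j^-,p_j^+}$.

Later work has mostly concerned operators satisfying more than \eqref{eq:hyp}. Extrapolation from the larger multilinear weight classes was obtained in \cite{LMO20,Ni19}, and was recently extended to Banach function spaces by Cao \cite{Ca26}. Sparse domination gives extensions to tuples of spaces with a multilinear $\UMD$ property \cite{LN22}. Under \eqref{eq:hyp} itself, Nieraeth \cite{Ni23} replaced the outer Lebesgue spaces by more general function spaces.

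\bigskip

We address two questions that these results leave open. First, in all of them the target is the pointwise product of the input spaces. Thus the theorem of \cite{LN19} says nothing about a bilinear operator with one $X$-valued and one scalar argument, nor about $T(f_1(\cdot,\omega_1),f_2(\cdot,\omega_2))$ in a mixed norm. For $m$-linear operators, estimates of the latter kind follow from Marcinkiewicz--Zygmund inequalities when all inner spaces equal $\ell^a$ with $1<a\leq2$, see \cite{GM04,CMO19,CM18}. Second, vector-valued off-diagonal extrapolation is posed as an open problem in \cite[Remark 1.2]{LN19}. The off-diagonal theorem of \cite{Ni23} shifts all exponents of the function space, so it does not give extensions that keep the inner space fixed.

To state our first result, put $[m]=\{1,\dots,m\}$ and $1/p_J^+=\sum_{j\in J}1/p_j^+$ for $J\subseteq[m]$. A \emph{step function} with values in a function space $X$ is a finite sum $\sum_l\phi_l\otimes\ind_{A_l}$ with $\phi_l\in L^\infty_c(\R^d)$ and disjoint sets $A_l$ such that $\ind_{A_l}\in X$. On step functions \eqref{eq:ext} always makes sense.

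\begin{definition}
A \emph{product system} on a set $S$ assigns to each nonempty $J\subseteq[m]$ a quasi-Banach function space $X_J$ over a $\sigma$-finite measure space $(S,\Sigma_J,\mu_J)$. We require that $\Sigma_J$ increases with $J$ and that
\begin{equation}\label{eq:system}
\|\xi\eta\|_{X_J}\lesssim\|\xi\|_{X_{\{j\}}}\|\eta\|_{X_{J\setminus\{j\}}},\qquad j\in J,\ |J|\geq2.
\end{equation}
We abbreviate $X_j=X_{\{j\}}$ and $X=X_{[m]}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $0<p_j^-<p_j^+\leq\infty$ for $j\in[m]$. Let $T$ be an $m$-linear or positive valued $m$-sublinear operator on $L^\infty_c(\R^d)^m$ satisfying \eqref{eq:hyp} for some $p_j\in(p_j^-,p_j^+)$. Let $(X_J)$ be a product system such that
\begin{enumerate}[(i)]
\item $X_j\in\UMD_{p_j^-,p_j^+}$ for all $j\in[m]$;
\item $X_J\in\UMD_{t,p_J^+}$ for some $t>0$ whenever $|J|\geq2$.
\end{enumerate}
Then for all $p_j\in(p_j^-,p_j^+)$ and $w_j\in A_{p_j,(p_j^-,p_j^+)}$, the operator $\widetilde T$ extends from step functions to a bounded operator
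\[
\widetilde T\colon L^{p_1}_{w_1}(X_1)\times\cdots\times L^{p_m}_{w_m}(X_m)\to L^p_w(X).
\]
\end{theorem}

The theorem of Lorist and Nieraeth is the case where all measure spaces coincide and $X_J=\prod_{j\in J}X_j$. Condition (ii) is then automatic by \cite[Proposition 3.4]{LN19}. Our second result is the off-diagonal theorem, in the generality of the scalar result \cite[Theorem 1.8]{CM18}.

\begin{theorem}\label{thm:off}
Let $0<p_-<p_+\leq\infty$ and $\gamma\leq1/p_+$. For $p\in(p_-,p_+)$ put $\frac1q=\frac1p-\gamma$, and put $\frac1{q_\pm}=\frac1{p_\pm}-\gamma$. Let $T$ be a linear or positive valued sublinear operator on $L^\infty_c(\R^d)$ such that, for some $p\in(p_-,p_+)$,
\begin{equation}\label{eq:hypoff}
\|Tf\|_{L^q_w}\leq C\,\|f\|_{L^p_w}\qquad\text{for all }w\in A_{p,(p_-,p_+)},
\end{equation}
with $C$ an increasing function of the characteristic of $w$. Let $X$ be a quasi-Banach function space such that
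\begin{enumerate}[(i)]
\item\label{it:pos} if $\gamma>0$, then $X$ is $a$-convex and $b$-concave for some $a>p_-$ and $b<q_+$;
\item\label{it:neg} if $\gamma\leq0$, then $p_-<q_+$ and $X\in\UMD_{p_-,q_+}$.
\end{enumerate}
Then $\widetilde T$ extends to a bounded operator from $L^p_w(X)$ to $L^q_w(X)$ for all $p\in(p_-,p_+)$ and $w\in A_{p,(p_-,p_+)}$.

Conversely, let $p_-,q_-\geq1$ and $p_-<2<q_+$, and let $X$ be a Banach function space. If, for one $p\in(p_-,p_+)$, every linear $T$ satisfying \eqref{eq:hypoff} has a bounded extension from $L^p(X)$ to $L^q(X)$, then $X$ satisfies \ref{it:pos} or \ref{it:neg}, according to the sign of $\gamma$.
\end{theorem}

\begin{remark}~
\begin{itemize}
\item In the setting of fractional integrals ($\gamma>0$, $p_-=1$, $q_+=\infty$), the admissible Banach function spaces are exactly the superreflexive ones. By Bourgain's example \cite{Bo83}, this class is strictly larger than the $\UMD$ class. That convexity and concavity can replace $\UMD$ off the diagonal was seen for Fourier multipliers in \cite{RV18}.
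\item The converse needs some restriction on the exponents, since bounded linear operators between Lebesgue spaces always extend to $\ell^2$.
\item Extrapolation theorems are usually proved for families of tuples of functions, with no operator present, as in \cite[Theorem 4.3]{LN19}. In that form both Theorem \ref{thm:main} and the case $\gamma<0$ of Theorem \ref{thm:off} are false, see Example \ref{ex:tuples}.
\item We do not claim that the assumptions of Theorem \ref{thm:main} are necessary for every individual product system. However, the intermediate spaces $X_J$ cannot be omitted, see Example \ref{ex:three}. Conditions on partial products also occur in the $\UMD$ H\"older tuples of \cite{DLMV20}.
\end{itemize}
\end{remark}

The proofs rest on a scalar structure theorem, Theorem \ref{thm:structure}. It states that an operator satisfying \eqref{eq:hyp} is dominated by products of a maximal function of one variable and an operator of the same class in the other $m-1$ variables. These operators are variants of Lerner's grand maximal truncation \cite{Le16}, see also \cite{BFP16}. We estimate them by superposing test functions with random signs, an idea from the factorization theory of Nikishin and Maurey, see \cite[Chapter VI]{GR85}.

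\bigskip

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects facts on weights, function spaces and sublinear operators.
\item Section \ref{sec:testing} introduces local testing constants and estimates them.
\item Section \ref{sec:main} contains the structure theorem and the proofs of the main results.
\item Section \ref{sec:appl} gives applications and counterexamples.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $d$, $m$, the exponents, the spaces, the constants in the weighted estimates for $T$, and an upper bound for the characteristics of the weights. Given exponents $p_1,\dots,p_m$ and $J\subseteq[m]$, we write $1/p_J=\sum_{j\in J}1/p_j$ and $p=p_{[m]}$, and likewise for other letters. We put $w_J=\prod_{j\in J}w_j$ and $f_J=(f_j)_{j\in J}$.

\subsection{Muckenhoupt weights}
Cubes have sides parallel to the axes, and $Q_0=[0,1)^d$. Let $\ip{f}_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$, $M_rf=\sup_Q\ip{f}_{r,Q}\ind_Q$ and $M=M_1$. For $0<a<p<b\leq\infty$ put
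\[
[w]_{p,(a,b)}=\sup_Q\ip{w^{-1}}_{\alpha,Q}\ip{w}_{\beta,Q},\qquad\tfrac1\alpha=\tfrac1a-\tfrac1p,\quad\tfrac1\beta=\tfrac1p-\tfrac1b.
\]
This is finite if and only if $w\in A_{p,(a,b)}$, and if and only if $w^{-\alpha}\in A_{1+\alpha/\beta}$, see \cite{JN91}. By H\"older's inequality, $w_j\in A_{p_j,(a_j,b_j)}$ for $j\in J$ implies $w_J\in A_{p_J,(a_J,b_J)}$. The following facts are the reverse H\"older inequality, Muckenhoupt's theorem and the Coifman--Rochberg theorem, see \cite{GR85}.

\begin{lemma}\label{lem:weights}
Let $w\in A_{p,(a,b)}$.
\begin{enumerate}[(i)]
\item\label{it:open} $[w]_{p,(r,s)}\lesssim1$ for some $a<r<p<s<b$, where $r$ and $s$ depend on $w$ only through a bound for its characteristic.
\item\label{it:max} The measure $w^p\dd x$ is doubling, $M_a$ is bounded on $L^p_w$, and $M_\rho$ is bounded on $L^\alpha_{1/w}$, where $\frac1\rho=\frac1a-\frac1b$.
\item\label{it:CR} If $a<r<s<b$, $\frac1\rho=\frac1r-\frac1s$ and $0\neq g\in L^\infty_c$, then $[M_\rho g]_{r,(a,b)}\lesssim1$.
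\end{enumerate}
\end{lemma}

If a cube $R$ meets both a cube $P$ and the complement of $3P$, then $P\subseteq3R$. Hence, if $G$ is supported on a union of disjoint cubes $P$ and $\ip{G}_{\rho,P}\leq\ip{H}_{\rho,P}$ for each of them, then
\begin{equation}\label{eq:far}
M_\rho G\lesssim M_\rho H\qquad\text{outside }\textstyle\bigcup_P3P.
\end{equation}

\subsection{Banach function spaces and the $\UMD$ property}
We follow the conventions of \cite[Section 2]{LN19}. In particular, quasi-Banach function spaces have the Fatou property, $X'$ is the associate space, and $\|\xi\|_{X^p}=\||\xi|^{1/p}\|_X^p$. Convexity and concavity constants are normalized to $1$ by renorming. For $0<a<b\leq\infty$ one writes $X\in\UMD_{a,b}$ if $X$ is $a$-convex and $b$-concave and $((X^a)')^{(b/a)'}$ is a $\UMD$ space. We use four known facts.
\begin{enumerate}[(U1)]
\item\label{U1} If $X\in\UMD_{a,b}$, then $X\in\UMD_{r,s}$ for all $r\leq a$ and $s\geq b$, and also for some $r>a$ and $s<b$. See \cite[Propositions 2.5 and 3.3, Theorem 3.6]{LN19}.
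\item\label{U2} If $Z$ is a $\UMD$ Banach function space, $1<p<\infty$ and $v\in A_p$, then $M$, acting in the variable $x$, is bounded on $L^p(v;Z)$ \cite{Bo84,Ru86,GMT93}. Consequently $M_a$ is bounded on $L^p_w(X)$ if $X\in\UMD_{a,b}$ and $w^p\in A_{p/a}$ with $p>a$.
\item\label{U3} If $Z$ is an order continuous Banach function space and $M$ is bounded on $L^p(Z)$ and $L^{p'}(Z')$ for some $1<p<\infty$, then $Z$ is $\UMD$ \cite{Bo84,Ru86}.
\item\label{U4} If $Z_1$ and $Z_2$ are $\UMD$ Banach function spaces, then so is $Z_1(Z_2)$ \cite{Ru86}.
\end{enumerate}
All spaces in the direct parts of our theorems are order continuous, so step functions are dense in the corresponding Bochner spaces.

Let $Y$ be $t$-convex over $(S,\mu)$, let $t<p$, and put $Y^\dagger=((Y^t)')^{1/t}$ and $\frac1e=\frac1t-\frac1p$. Duality for $L^p_w(Y)^t$ gives
\begin{equation}\label{eq:dual}
\|F\|_{L^p_w(Y)}=\sup\bigl\{\|Fg\|_{L^t(\R^d\times S)}:\|g\|_{L^e_{1/w}(Y^\dagger)}\leq1\bigr\}.
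\end{equation}

\begin{lemma}\label{lem:transfer}
Let $t<p<s$, $\frac1\tau=\frac1t-\frac1s$, $Y\in\UMD_{t,s}$ and $w\in A_{p,(t,s)}$. If $F,G$ are measurable on $\R^d\times S$ and
\[
\|F(\cdot,\omega)g\|_{L^t}\leq\|G(\cdot,\omega)M_\tau g\|_{L^t},\qquad\omega\in S,\ g\in L^\infty_c,
\]
then $\|F\|_{L^p_w(Y)}\lesssim\|G\|_{L^p_w(Y)}$.
\end{lemma}

\begin{proof}
By monotone convergence the hypothesis holds for all measurable $g$. The space $(Y^\dagger)^\tau=((Y^t)')^{(s/t)'}$ is $\UMD$ and $w^{-e}\in A_{e/\tau}$. So $M_\tau$ is bounded on $L^e_{1/w}(Y^\dagger)$ by \ref{U2}. Integrate the hypothesis over $S$ and use \eqref{eq:dual} on both sides.
\end{proof}

\subsection{Sublinear operators}
Our induction needs a slightly larger class of operators. For $t\in(0,1]$, a map $T$ on $(L^\infty_c)^m$ is \emph{$t$-sublinear} if, in each variable, $|T|$ is absolutely homogeneous and $|T|^t$ is subadditive. The property persists when $t$ decreases and under countable suprema.

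From now on either $\gamma=0$ or $m=1$, and for any exponent $p$ we write $1/\bar p=1/p-\gamma$. We say that $T$ is \emph{admissible for the ranges $(p_j^-,p_j^+)$} if
\begin{equation}\label{eq:adm}
\|T(\vec f\,)\|_{L^{\bar p}_w}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}_{w_j}}
\end{equation}
for all $p_j\in(p_j^-,p_j^+)$ and $w_j\in A_{p_j,(p_j^-,p_j^+)}$, where $C$ stays bounded as long as the characteristics do. By \cite[Theorems 1.3 and 1.8, Corollaries 1.11 and 1.12]{CM18}, it suffices that this holds for one tuple of exponents. So the operators in Theorems \ref{thm:main} and \ref{thm:off} are admissible.

Let $p_j^-<r_j<s_j<p_j^+$ and $1/\rho_j=1/r_j-1/s_j$. By Lemma \ref{lem:weights}\ref{it:CR}, an admissible operator satisfies
\begin{equation}\label{eq:FS}
\Bigl\|T(\vec f\,)\prod_{j=1}^mg_j\Bigr\|_{L^{\bar r}}\lesssim\prod_{j=1}^m\|f_jM_{\rho_j}g_j\|_{L^{r_j}},\qquad f_j,g_j\in L^\infty_c.
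\end{equation}

\begin{remark}\label{rem:local}
Suppose that $T$ depends only on the $f_j\ind_{Q_0}$, takes values supported in $Q_0$, and is bounded from $\prod_jL^{r_j}$ to $L^{\bar s}$ whenever $p_j^-<r_j<s_j<p_j^+$. Then $T$ is admissible, by Lemma \ref{lem:weights}\ref{it:open} and H\"older's inequality.
\end{remark}

The next lemma is a weighted form of multilinear Marcinkiewicz interpolation. We include the short proof.

\begin{lemma}\label{lem:interp}
Let $\gamma=0$ and let $T$ be $t$-sublinear. Suppose that \eqref{eq:adm} holds for all exponents and weights with the left-hand side replaced by $\sup_{\lambda>0}\lambda\|\ind_{\{|T(\vec f)|>\lambda\}}\|_{L^p_w}$. Then $T$ is admissible.
\end{lemma}

\begin{proof}
Fix the exponents and weights. Put $\mathrm{d}\sigma=w^p\dd x$ and $\phi_j=|f_j|w_jw^{-p/p_j}$, and normalize $\|\phi_j\|_{L^{p_j}(\sigma)}=\|f_j\|_{L^{p_j}_{w_j}}=1$. For $\tilde p_j$ close enough to $p_j$, the weight
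\[
\tilde w_j=w_jw^{p/\tilde p_j-p/p_j}
\]
belongs to $A_{\tilde p_j,(p_j^-,p_j^+)}$, with controlled characteristic. This follows from Lemma \ref{lem:weights}\ref{it:open} and H\"older's inequality, since $\sup_Q\ip{w}_{\delta,Q}\ip{w^{-1}}_{\delta,Q}\lesssim1$ for small $\delta>0$. Note that $\tilde w^{\tilde p}=w^p$ and $\|f_j\ind_E\|_{L^{\tilde p_j}_{\tilde w_j}}=\|\phi_j\ind_E\|_{L^{\tilde p_j}(\sigma)}$.

Given $\lambda>0$, split each $f_j$ over $\{\phi_j>\lambda^{p/p_j}\}$ and its complement. Use a fixed $\tilde p_j<p_j$ on the first set and a fixed $\tilde p_j>p_j$ on the second. Each of the $2^m$ choices of sets $E_j$ contributes to $\sigma(|T(\vec f\,)|>\lambda)$ at most a multiple of
\[
\prod_j\Bigl(\lambda^{-p\tilde p_j/p_j}\int_{E_j}\phi_j^{\tilde p_j}\dd\sigma\Bigr)^{\tilde p/\tilde p_j}\leq\sum_j\lambda^{-p\tilde p_j/p_j}\int_{E_j}\phi_j^{\tilde p_j}\dd\sigma.
\]
The integral of the $j$-th term against $\lambda^{p-1}\dd\lambda$ is a constant times $\int\phi_j^{p_j}\dd\sigma=1$.
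\end{proof}

The following lemma merges many truncations of the arguments into one.

\begin{lemma}\label{lem:decouple}
Let $T$ be $t$-sublinear in $m$ variables, $J\subseteq[m]$ and $0<v<\infty$. Let $(E_k)_{k\in K}$ and $(F_k)_{k\in K}$ be two finite families, each consisting of disjoint measurable sets. For $f_j,g\in L^\infty_c$ there are $K'\subseteq K$ and functions $|\chi_j|\leq1$, with $\chi_i=0$ on $\bigcup_{k\in K'}E_k$ for $i\notin J$, such that
\[
\sum_{k\in K}\int_{F_k}\bigl|T(f_J\ind_{E_k},f_{J^c}\ind_{E_k^c})\,g\bigr|^v\lesssim\sum_{k\in K'}\int_{F_k}\bigl|T(\chi_1f_1,\dots,\chi_mf_m)\,g\bigr|^v.
\]
\end{lemma}

\begin{proof}
For $\epsilon\in\{\pm1\}^K$ let $\chi^\epsilon=\frac12\sum_k\epsilon_k\ind_{E_k}$. If $\epsilon_k=1$ and $\epsilon'$ arises by flipping all other signs, then
\[
\ind_{E_k}=\chi^\epsilon+\chi^{\epsilon'},\qquad\ind_{E_k^c}=(\tfrac12-\chi^\epsilon)+(\tfrac12-\chi^{\epsilon'}).
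\]
Choose $\epsilon^1,\dots,\epsilon^m$ independently and uniformly. Put $\chi_j=\chi^{\epsilon^j}$ for $j\in J$, put $\chi_i=\frac12-\chi^{\epsilon^i}$ for $i\notin J$, and let $K'=\{k:\epsilon^j_k=1\text{ for all }j\}$. Conditionally on the event $k\in K'$, which has probability $2^{-m}$, the two identities bound the $k$-th term on the left by a multiple of a sum of $2^m$ terms. Each of these is distributed as the $k$-th term on the right. So the inequality holds in expectation, and hence for some choice of signs.
\end{proof}

\section{Local testing constants}\label{sec:testing}

Throughout this section $T$ is $t$-sublinear and admissible for the ranges $(p_j^-,p_j^+)$, and $t$ is smaller than $1$, $p^-$ and $\bar p^{\,-}$. We fix $p_j^-<r_j<s_j<p_j^+$ and put
\[
\frac1{\rho_j}=\frac1{r_j}-\frac1{s_j},\qquad\frac1{\rho_0}=\frac1t-\frac1{\bar r},\qquad\frac1\tau=\frac1t-\frac1{\bar s}=\sum_{j=0}^m\frac1{\rho_j}.
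\]

\begin{definition}
Let $Q$ be a dyadic cube and $\emptyset\neq J\subseteq[m]$. An \emph{atom} on $Q$ consists of bounded functions $g\geq0$ supported in $Q$ and $a_j$ ($j\in J$) supported in $3Q$, such that
\[
\ip{g}_{\tau,Q}\leq1,\qquad\ip{a_j}_{r_j,3Q}\leq1,\qquad M_\tau g\leq1\text{ on }\{a_j\neq0\}.
\]
Taking the supremum over all atoms on $Q$, and then over all dyadic cubes, we define
\[
\nu_Q^J(f_{J^c})=\sup\bigl\langle T(a_J,f_{J^c}\ind_{(3Q)^c})\,g\bigr\rangle_{t,Q},\qquad\mc R_J(f_{J^c})=\sup_Q\nu_Q^J(f_{J^c})\ind_Q.
\]
\end{definition}

For $J\neq[m]$ the operator $\mc R_J$ is $t$-sublinear, while $\mc R_{[m]}$ is a fixed function. If the cubes $3Q$ are disjoint and $(g_Q,a_{J,Q})$ is an atom on $Q$, then \eqref{eq:far} gives
\begin{equation}\label{eq:super}
M_\tau\Bigl(\sum_Qg_Q\Bigr)\lesssim1\quad\text{on each set }\{a_{j,Q}\neq0\}.
\end{equation}

We first show that the testing constants control $T$. For $0\neq g\in L^\infty_c$, the set $\Omega_k=\{M_\tau g>2^k\}$ is open and has finite measure. Let $\mc W_k$ be the family of maximal dyadic cubes $Q$ with $9Q\subseteq\Omega_k$. These Whitney cubes partition $\Omega_k$, and each cube of $\mc W_{k+1}$ lies in a cube of $\mc W_k$. By maximality, $\ip{g}_{\tau,Q}\lesssim2^k$ for $Q\in\mc W_k$. Two cubes of $\mc W_k$ with intersecting triples have comparable size, so $\mc W_k$ splits into boundedly many subfamilies with disjoint triples.

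\begin{proposition}\label{prop:dom}
For all $f_j,g\in L^\infty_c$,
\begin{equation}\label{eq:dom1}
\|T(\vec f\,)g\|_{L^t}^t\lesssim\sum_{J\neq\emptyset}\sum_{k\in\Z}\sum_{Q\in\mc W_k}2^{kt}|Q|\,\nu_Q^J(f_{J^c})^t\prod_{j\in J}\ip{f_j}_{r_j,3Q}^t.
\end{equation}
In particular,
\begin{equation}\label{eq:dom2}
\|T(\vec f\,)g\|_{L^t}\lesssim\sum_{J\neq\emptyset}\Bigl\|\mc R_J(f_{J^c})\,M_\tau g\prod_{j\in J}M_{r_j}f_j\Bigr\|_{L^t}.
\end{equation}
\end{proposition}

\begin{proof}
We may take $g\geq0$. Let $Q_k=Q_k(x)$ be the cube of $\mc W_k$ containing $x$, with $Q_k=\emptyset$ if $x\notin\Omega_k$. The sets $3Q_k$ decrease in $k$, are empty for large $k$, and exhaust $\R^d$ as $k\to-\infty$. Insert
\[
f_j\ind_{(3Q_{k+1})^c}=f_j\ind_{3Q_k\setminus3Q_{k+1}}+f_j\ind_{(3Q_k)^c}
\]
in each variable and iterate in $k$. For a.e. $x$ this gives
\[
|T(\vec f\,)(x)|^t\leq\sum_k\sum_{J\neq\emptyset}\bigl|T(f_J\ind_{3Q_k\setminus3Q_{k+1}},f_{J^c}\ind_{(3Q_k)^c})(x)\bigr|^t.
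\]
Fix $k$, $J$ and $Q\in\mc W_k$, and put $U=T(\,\cdot\,,f_{J^c}\ind_{(3Q)^c})$. The integral over $Q$ of the corresponding term against $g^t$ equals
\[
\int_{Q\setminus\Omega_{k+1}}|U(f_J\ind_{3Q})g|^t+\sum_{P\in\mc W_{k+1},\,P\subseteq Q}\int_P|U(f_J\ind_{3Q\setminus3P})g|^t.
\]
In the first integral $g\leq2^{k+1}$. So $g\ind_{Q\setminus\Omega_{k+1}}$ and the $f_j\ind_{3Q}$ form an atom after division by $2^{k+1}$ and $\ip{f_j}_{r_j,3Q}$ respectively.

In the second sum it suffices to treat a finite family of cubes $P$ with disjoint triples. Apply Lemma \ref{lem:decouple} to $U$ with $E_P=3P$ and $F_P=P$, all variables being truncated to complements. This bounds the sum by a multiple of $\int|U(a_J)g'|^t$. Here $g'$ is the restriction of $g$ to the union of a subfamily, $|a_j|\leq|f_j|\ind_{3Q}$, and $a_j$ vanishes on the triples of that subfamily. We have $\ip{g'}_{\tau,Q}\lesssim2^k$, and $M_\tau g'\lesssim2^k$ on $\{a_j\neq0\}$ by \eqref{eq:far}. After normalization this is again an atom, which proves \eqref{eq:dom1}. Since $\sum_k2^{kt}\ind_{\Omega_k}\lesssim(M_\tau g)^t$, \eqref{eq:dom2} follows.
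\end{proof}

The key point is that the operators $\mc R_J$ inherit the weighted estimates of $T$.

\begin{proposition}\label{prop:R}
Let $\gamma=0$ and $\emptyset\neq J\subsetneq[m]$, and put $I=J^c$. Then $\mc R_J$ is admissible for the ranges $(r_i,s_i)$, $i\in I$.
\end{proposition}

\begin{proof}
Let $p_i\in(r_i,s_i)$ and $w_i\in A_{p_i,(r_i,s_i)}$ for $i\in I$. By Lemma \ref{lem:interp} it suffices to prove the weak type estimate. By Vitali's covering lemma and the doubling property of $w_I^{p_I}$, it then suffices to show
\begin{equation}\label{eq:weak}
\lambda\|\ind_Ew_I\|_{L^{p_I}}\lesssim\prod_{i\in I}\|f_i\|_{L^{p_i}_{w_i}},
\end{equation}
where $E$ is the union of a finite family $\mc Q$ of dyadic cubes with disjoint triples and $\nu_Q^J(f_I)>\lambda$. For each $Q\in\mc Q$ choose an atom $(g_Q,a_{J,Q})$ witnessing the last inequality.

Put $1/\alpha_i=1/r_i-1/p_i$ and $h_i=w_i\bigl(\ind_Ew_I/\|\ind_Ew_I\|_{L^{p_I}}\bigr)^{p_I/\alpha_i}$. Then $\|h_i\|_{L^{\alpha_i}_{1/w_i}}=1$, so H\"older's inequality and Lemma \ref{lem:weights}\ref{it:max} give
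\begin{equation}\label{eq:hi}
\|f_iM_{\rho_i}h_i\|_{L^{r_i}}\lesssim\|f_i\|_{L^{p_i}_{w_i}}.
\end{equation}
With $c_Q=\prod_{i\in I}\ip{h_i}_{\rho_i,Q}^{r_I}$, H\"older's inequality also gives
\begin{equation}\label{eq:D}
\|\ind_Ew_I\|_{L^{p_I}}^{r_I}=\Bigl\|\prod_{i\in I}h_i\Bigr\|_{L^{r_I}}^{r_I}\leq\sum_{Q\in\mc Q}c_Q|Q|=:D.
\end{equation}

Define $a_j=\sum_Qc_Q^{1/r_j}a_{j,Q}$ for $j\in J$, and $g=\sum_Qc_Q^{1/t-1/r_J}g_Q$. By homogeneity and Lemma \ref{lem:decouple} with $E_Q=3Q$ and $F_Q=Q$,
\[
\lambda^tD\leq\sum_{Q\in\mc Q}\int_Q\bigl|T(a_J\ind_{3Q},f_I\ind_{(3Q)^c})g\bigr|^t\lesssim\sum_{Q\in\mc Q'}\int_Q\bigl|T(\chi_Ja_J,\chi_If_I)g\bigr|^t.
\]
Here $\mc Q'\subseteq\mc Q$, and $\chi_i$ vanishes on $\bigcup_{Q\in\mc Q'}3Q$ for $i\in I$. On $\bigcup_{Q\in\mc Q'}Q$ we factor $g=G_0G_1\cdots G_m$, where, with sums over $\mc Q'$,
\[
G_0=\sum c_Q^{1/\rho_0}g_Q^{\tau/\rho_0},\qquad G_j=\sum g_Q^{\tau/\rho_j}\ \ (j\in J),\qquad G_i=\sum\ip{h_i}_{\rho_i,Q}\,g_Q^{\tau/\rho_i}\ \ (i\in I).
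\]
Clearly $\|G_0\|_{L^{\rho_0}}\leq D^{1/\rho_0}$. For $j\in J$, \eqref{eq:super} gives $\|a_jM_{\rho_j}G_j\|_{L^{r_j}}\lesssim D^{1/r_j}$. For $i\in I$, \eqref{eq:far} gives $M_{\rho_i}G_i\lesssim M_{\rho_i}h_i$ on $\{\chi_i\neq0\}$. Hence, by H\"older's inequality and \eqref{eq:FS},
\[
\lambda D^{1/t}\lesssim D^{1/\rho_0+1/r_J}\prod_{i\in I}\|f_iM_{\rho_i}h_i\|_{L^{r_i}}.
\]
Since $1/t-1/\rho_0-1/r_J=1/r_I$, \eqref{eq:weak} follows from \eqref{eq:hi} and \eqref{eq:D}.
\end{proof}

It remains to consider $J=[m]$. For $\gamma<0$, the preceding argument would only place $\mc R_{[m]}$ in a weak Lebesgue space, and there is no exponent left to interpolate. We therefore superpose test functions at all scales at once.

\begin{proposition}\label{prop:top}
We have $\nu_Q^{[m]}\lesssim|Q|^\gamma$. If $m=1$ and $\gamma=-1/u<0$, then moreover $\|\mc R_{[1]}\|_{L^u}\lesssim1$.
\end{proposition}

\begin{proof}
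For an atom on $Q$, factor $g=\prod_{j=0}^mg^{\tau/\rho_j}$. H\"older's inequality and \eqref{eq:FS} give $\|T(\vec a)g\|_{L^t}\lesssim|Q|^{1/\rho_0+1/r}=|Q|^{1/t+\gamma}$, which is the first claim.

For the second claim, choose $r_0,s_0$ with $p^-<r_0<r<s<s_0<p^+$. Put
\[
\tfrac1\rho=\tfrac1{r_0}-\tfrac1{s_0},\qquad\tfrac1{q_0}=\tfrac1{r_0}+\tfrac1u,\qquad\kappa=\tfrac{r_0}\rho\in(0,1),\qquad\eta=\tfrac1{r_0}-\varepsilon.
\]
We take $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
r\eta>1,\qquad\tau\bigl(\tfrac1t-\tfrac1{q_0}+\kappa\eta\bigr)>1.
\end{equation}
This is possible because both inequalities hold for $\varepsilon=0$. For bounded sets $E,F$ of measure at most $2^l$, Kolmogorov's inequality gives
\begin{equation}\label{eq:kol}
\sigma_l(E,F):=2^{-l}\int_E(M\ind_F)^\kappa\lesssim(2^{-l}|E|)^{1-\kappa}(2^{-l}|F|)^\kappa.
\end{equation}
Let $N_l$ be the least constant such that, for all such sets and all $|a|\leq\ind_E$,
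\begin{equation}\label{eq:Nl}
\|T(a)\ind_F\|_{L^{q_0}}\leq N_l\,2^{l/q_0}\sigma_l(E,F)^\eta.
\end{equation}
It is finite by \eqref{eq:FS} for the pair $(r_0,s_0)$.

\textbf{Step 1:} We show that $\|\mc R_{[1]}\|_{L^u}^u\lesssim\sum_lN_l^u2^l$. Take finitely many dyadic cubes with disjoint triples and $\nu_Q^{[1]}>\lambda$. Choose $l$ with $2^{l-1}<\sum|3Q|\leq2^l$. Add up witnessing atoms, and apply Lemma \ref{lem:decouple} and \eqref{eq:super}. This gives bounded functions $a$ and $g\geq0$, supported in a bounded set of measure at most $2^l$, with
\[
\lambda2^{l/t}\lesssim\|T(a)g\|_{L^t},\quad\int|a|^r\leq2^l,\quad\int g^\tau\leq2^l,\quad M_\tau g\lesssim1\text{ on }\{a\neq0\}.
\]
Let $E_0=\{0<|a|\leq1\}$ and $E_i=\{2^{i-1}<|a|\leq2^i\}$ for $i\geq1$, and define $F_j$ from $g$ in the same way. Then $|E_i|\lesssim2^{l-ir}$, $|F_j|\lesssim2^{l-j\tau}$, and $M\ind_{F_j}\lesssim2^{-j\tau}$ on $E_i$. By H\"older's inequality and \eqref{eq:Nl},
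\[
\|T(a\ind_{E_i})g\ind_{F_j}\|_{L^t}\lesssim N_l\,2^{l/t}\,2^{i+j}\,2^{-j\tau(1/t-1/q_0)}\,2^{-(ir+j\tau\kappa)\eta}.
\]
The $t$-th powers are summable in $i$ and $j$ by \eqref{eq:eps}, so $\lambda\lesssim N_l$. By Vitali's lemma, $|\{\mc R_{[1]}>\lambda\}|\lesssim\sum_{l:N_l\geq c\lambda}2^l$ for some $c>0$. Integration in $\lambda$ proves the claim.

\textbf{Step 2:} We show that $\sum_lN_l^u2^l\lesssim1$. For each $l$ with $N_l>0$, choose $(a_l,E_l,F_l)$ attaining at least half of the bound \eqref{eq:Nl}, with $\sigma_l(E_l,F_l)>0$. Choose an integer $n(l)\geq1$ with $\sigma_l(E_l,F_l)\simeq2^{-n(l)}$. Let $L\geq2/\kappa$ be a large integer. Fix $n$, and let $\mc L$ be a finite set of indices with $n(l)=n$ that are congruent modulo $Ln$.

For $l\in\mc L$, let $V_l$ be the union of the sets $E_{l'}\cup F_{l'}$ with $l'\in\mc L$ and $l'<l$. Then $|V_l|\lesssim2^{l-Ln}$. By \eqref{eq:kol},
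\[
\sigma_l(E_l\cap V_l,F_l)+\sigma_l(E_l,F_l\cap V_l)\lesssim2^{-Ln\min\{\kappa,1-\kappa\}}.
\]
Put $E_l'=E_l\setminus V_l$, $F_l'=F_l\setminus V_l$ and $a_l'=a_l\ind_{E_l'}$. If $L$ is large enough, independently of $n$, then \eqref{eq:Nl} and $t$-sublinearity show that the removed parts can be absorbed. Thus
\begin{equation}\label{eq:lower}
\|T(a_l')\ind_{F_l'}\|_{L^{q_0}}\gtrsim N_l\,2^{l/q_0}2^{-n\eta}.
\end{equation}
The sets $E_l'$ are disjoint, and so are the sets $F_l'$. Put $\beta_l=2^{-l/(Lr_0)}$ and
\[
a=\sum_{l\in\mc L}N_l^{u/r_0}\beta_l^{-1}a_l',\qquad g=\sum_{l\in\mc L}\beta_l\ind_{F_l'},\qquad D=\sum_{l\in\mc L}N_l^u2^l.
\]
We have $(M_\rho g)^{r_0}\leq\sum_{l'}\beta_{l'}^{r_0}(M\ind_{F_{l'}})^\kappa$. We estimate the term $l'=l$ by the choice of $n$, the terms $l'=l+jLn$ by $M\ind_{F_{l'}}\leq1$, and the terms $l'=l-jLn$ by \eqref{eq:kol}. This gives
\[
\int_{E_l}(M_\rho g)^{r_0}\lesssim\beta_l^{r_0}2^l\Bigl(2^{-n}+\sum_{j\geq1}2^{-jn}+\sum_{j\geq1}2^{jn-jLn\kappa}\Bigr)\lesssim\beta_l^{r_0}2^{l-n}.
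\]
Hence $\|aM_\rho g\|_{L^{r_0}}^{r_0}\lesssim2^{-n}D$. Since $q_0(u/r_0+1)=u$, \eqref{eq:lower}, Lemma \ref{lem:decouple} with $v=q_0$, and \eqref{eq:FS} yield
\[
2^{-n\eta}D^{1/q_0}\lesssim\|T(\chi a)g\|_{L^{q_0}}\lesssim2^{-n/r_0}D^{1/r_0}
\]
for some $|\chi|\leq1$. That is, $D\lesssim2^{-n\varepsilon u}$. Summing over the $Ln$ residue classes and over $n\geq1$ finishes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We now combine three ingredients:
\begin{itemize}
\item the domination in Proposition \ref{prop:dom};
\item the bounds for the testing constants in Propositions \ref{prop:R} and \ref{prop:top};
\item the passage to vector-valued estimates in Lemma \ref{lem:transfer}.
\end{itemize}

\subsection{The multilinear theorem}
We begin with the scalar structure theorem. An operator in zero variables is understood to be a constant.

\begin{theorem}\label{thm:structure}
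Let $\gamma=0$, and let $T$ be $t$-sublinear and admissible for the ranges $(p_j^-,p_j^+)$, with $t<\min\{1,p^-\}$. Let $p_j^-<r_j<s_j<p_j^+$ and $\frac1\tau=\frac1t-\frac1s$. Then there are nonnegative $t$-sublinear operators $R_1,\dots,R_m$ in $m-1$ variables, with $R_j$ admissible for the ranges $(r_i,s_i)$, $i\neq j$, such that
\[
\|T(\vec f\,)g\|_{L^t}\lesssim\Bigl\|\sum_{j=1}^mM_{r_j}f_j\cdot R_j\bigl((f_i)_{i\neq j}\bigr)\cdot M_\tau g\Bigr\|_{L^t},\qquad f_j,g\in L^\infty_c.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:top} we may replace $\mc R_{[m]}$ by $1$ in \eqref{eq:dom2}. Then take
\[
R_j\bigl((f_i)_{i\neq j}\bigr)=\max_{J\ni j}\ \mc R_J(f_{J^c})\prod_{i\in J\setminus\{j\}}M_{r_i}f_i.
\]
This operator is $t$-sublinear because $t\leq\min\{1,r_i\}$. It is admissible by Proposition \ref{prop:R}, Lemma \ref{lem:weights}\ref{it:max} and H\"older's inequality.
\end{proof}

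\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the estimate for step functions by induction on $m$, for all admissible operators that are $t$-sublinear for some $t$. Put $X_\emptyset=\C$, so that the case $m=0$ is trivial.

Fix the exponents and weights. By Lemma \ref{lem:weights}\ref{it:open} and \ref{U1}, we can choose $p_j^-<r_j<p_j<s_j<p_j^+$ and a small $t$ such that
\[
w_j\in A_{p_j,(r_j,s_j)},\qquad X_j\in\UMD_{r_j,s_j},\qquad X_J\in\UMD_{t,s_J}
\]
for all $j$ and all nonempty $J$. Then $w\in A_{p,(t,s)}$. Apply Theorem \ref{thm:structure} for each $\omega\in S$, and then Lemma \ref{lem:transfer} with $Y=X$. Together with \eqref{eq:system} and H\"older's inequality, this gives
\[
\|\widetilde T(\vec f\,)\|_{L^p_w(X)}\lesssim\sum_{j=1}^m\|M_{r_j}f_j\|_{L^{p_j}_{w_j}(X_j)}\,\|\widetilde R_j(f_{I_j})\|_{L^{p_{I_j}}_{w_{I_j}}(X_{I_j})},\qquad I_j=[m]\setminus\{j\}.
\]
The first factor is controlled by \ref{U2}. The second is controlled by the induction hypothesis, applied to $R_j$, the ranges $(r_i,s_i)$ and the system $(X_J)_{J\subseteq I_j}$.

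Finally, if $T$ is $m$-linear or positive valued $m$-sublinear, then $|T(f,\dots)-T(f',\dots)|\leq|T(f-f',\dots)|$ in each variable. So $\widetilde T$ extends by density.
\end{proof}

\subsection{The off-diagonal theorem: sufficiency}
Fix $p$ and $w$, so that $q=\bar p$. As above, it suffices to consider step functions $f$. We take $t$ small and $r,s$ close to $p_-,p_+$.

Let $\gamma\leq0$, and put $u=-1/\gamma$, with $u=\infty$ if $\gamma=0$. We may assume that $X\in\UMD_{r,\bar s}$ and $w\in A_{p,(r,s)}\subseteq A_{q,(t,\bar s)}$. By Proposition \ref{prop:top}, $h=\mc R_{[1]}$ belongs to $L^u$. Therefore \eqref{eq:dom2}, Lemma \ref{lem:transfer} and \ref{U2} give
\[
\|\widetilde Tf\|_{L^q_w(X)}\lesssim\|h\,M_rf\|_{L^q_w(X)}\leq\|h\|_{L^u}\|M_rf\|_{L^p_w(X)}\lesssim\|f\|_{L^p_w(X)}.
\]

Now let $\gamma>0$. We may assume that $X$ is $r$-convex and $\bar s$-concave, so that $X^\dagger$ is $\tau$-convex. We may also assume that $w\in A_{p,(r_1,s_1)}$ for some $r<r_1<p<s_1<s$. For scalar functions, \eqref{eq:dom1} and Proposition \ref{prop:top} give
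\[
\|T(f)g\|_{L^t}^t\lesssim\sum_Q|Q|^{1+\gamma t}\ip{f}_{r,3Q}^t\inf_Q(M_\tau g)^t,
\]
where the sum runs over all dyadic cubes. Split $g$ over $3Q$ and its complement and use the weak type inequality for $M$. This shows that $\inf_Q(M_\tau g)^t\lesssim\sum_{R\supseteq Q}\ip{g}_{\tau,3R}^t$, with $R$ dyadic. Since $t\leq r$ and $\gamma>0$, H\"older's inequality in each generation gives
\[
\sum_{Q\subseteq R}|Q|^{1+\gamma t}\ip{f}_{r,3Q}^t\lesssim|R|^{1+\gamma t}\ip{f}_{r,3R}^t.
\]
Hence $\|T(f)g\|_{L^t}^t\lesssim\sum_R|R|^{1+\gamma t}\ip{f}_{r,3R}^t\ip{g}_{\tau,3R}^t$.

The cubes in this bound do not depend on $f$ or $g$. We may therefore integrate it over $S$ and use the convexity of $X$ and $X^\dagger$. For vector-valued $f$ and $g$, with $F=w\|f\|_X$ and $G=w^{-1}\|g\|_{X^\dagger}$, we obtain
\begin{align*}
\|\widetilde T(f)g\|_{L^t(\R^d\times S)}^t&\lesssim\sum_R|R|^{1+\gamma t}\ip{F/w}_{r,3R}^t\ip{Gw}_{\tau,3R}^t\\
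&\lesssim\sum_R|R|^{1+\gamma t}\ip{F}_{p_0,3R}^t\ip{G}_{e_0,3R}^t.
\end{align*}
The second step is H\"older's inequality and $w\in A_{p,(r_1,s_1)}$, with
\[
\tfrac1{p_0}=\tfrac1p+\tfrac1r-\tfrac1{r_1},\qquad\tfrac1{e_0}=\tfrac1e+\tfrac1{s_1}-\tfrac1s,\qquad\tfrac1e=\tfrac1t-\tfrac1q.
\]
For $x\in R$ we have $\ip{F}_{p_0,3R}\lesssim\min\{M_{p_0}F(x),|R|^{-1/p}\|F\|_{L^p}\}$. Since $0<\gamma<1/p$, summing two geometric series as in Hedberg's argument \cite{He72} gives
\[
\sum_{R\ni x}|R|^{\gamma t}\ip{F}_{p_0,3R}^t\lesssim M_{p_0}F(x)^{tp/q}\,\|F\|_{L^p}^{t\gamma p}.
\]
As $p_0<p$ and $e_0<e$, it follows that
\[
\|\widetilde T(f)g\|_{L^t(\R^d\times S)}\lesssim\|F\|_{L^p}^{\gamma p}\,\|(M_{p_0}F)^{p/q}\|_{L^q}\,\|M_{e_0}G\|_{L^e}\lesssim\|F\|_{L^p}\|G\|_{L^e}.
\]
By \eqref{eq:dual}, this is the required estimate.\qed

\subsection{The off-diagonal theorem: necessity}
Write $a=p_-$ and $b=q_+$, so that $1\leq a<2<b\leq\infty$. If linear operators $T_n$ satisfy \eqref{eq:hypoff} uniformly, then so does $\sum_nc_nT_n$ for $c\in\ell^1$. By the uniform boundedness principle, the extensions $\widetilde T_n$ are then uniformly bounded. By the Fatou property it is enough to test on step functions. Below, $\varepsilon_i$ are Rademacher functions on $Q_0$. We use the dual Khintchine inequality
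\begin{equation}\label{eq:khin}
\Bigl(\sum_i\Bigl|\int_{Q_0}f\varepsilon_i\Bigr|^2\Bigr)^{1/2}\lesssim_v\|f\|_{L^v(Q_0)},\qquad v>1.
\end{equation}

\textbf{Step 1: convexity and concavity.} Partition $Q_0$ into sets $E_1,\dots,E_n$ of measure $1/n$, and put
\[
T_nf=n^{1/b}\log n\sum_{i=1}^n\Bigl(\int f\varepsilon_i\Bigr)\ind_{E_i},\qquad T_n'f=n^{1/a'}\log n\sum_{i=1}^n\Bigl(\int_{E_i}f\Bigr)\varepsilon_i.
\]
By \eqref{eq:khin} and Khintchine's inequality, both are bounded from $L^r(Q_0)$ to $L^v(Q_0)$, uniformly in $n$, whenever $a<r\leq2\leq v<b$. So they are uniformly admissible by Remark \ref{rem:local}. Let $\xi_i\in X$ have disjoint supports. Testing on $\sum\varepsilon_i\xi_i$ and $\sum\ind_{E_i}\xi_i$ gives
\[
n^{1/b}\log n\,\min_i\|\xi_i\|_X\lesssim\Bigl\|\sum_{i=1}^n\xi_i\Bigr\|_X\lesssim\frac{n^{1/a}}{\log n}\max_i\|\xi_i\|_X.
\]
The best constants in these two inequalities are respectively supermultiplicative and submultiplicative in $n$. The logarithms therefore improve to powers of $n$. It follows that $X$ has an upper $a_1$-estimate and a lower $b_1$-estimate for some $a_1>a$ and $b_1<b$. By \cite[Theorem 1.f.7]{LT79}, $X$ satisfies the condition in \ref{it:pos}. This settles the case $\gamma>0$, so from now on $\gamma\leq0$.

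\textbf{Step 2: sparse forms on bounded functions.} Let $f=\sum_if_i\otimes\ind_{A_i}$ and $g=\sum_ig_i\otimes\ind_{A_i}$ be nonnegative step functions on $Q_0$, with values in $X$ and $X'$, that are constant on the dyadic cubes of some generation $N$. For each $i$, let $\mc S_i$ be a sparse family of dyadic subcubes of $Q_0$ of generation at most $N$. This means that its cubes $Q$ contain disjoint sets of measure $|Q|/2$. Put
\[
\Lambda(f,g)=\sum_i\mu(A_i)\sum_{Q\in\mc S_i}\ip{f_i}_{a,Q}\ip{g_i}_{b',Q}|Q|.
\]
We claim that
\begin{equation}\label{eq:Linfty}
\Lambda(f,g)\lesssim\|f\|_{L^\infty(X)}\|g\|_{L^\infty(X')}.
\end{equation}
Linearize the averages by functions that are constant on the cubes of generation $N$. This gives linear operators $U_i$ such that $\int(U_if_i)g_i$ is the $i$-th inner sum and
\[
\Bigl|\int(U_i\phi)\psi\Bigr|\leq2\int_{Q_0}M_a(\E_N\phi)\,M_{b'}(\E_N\psi).
\]
Here $\E_N$ denotes averaging over the cubes of generation $N$ in $Q_0$. Choose the $\varepsilon_i$ from generations larger than $N$, and put $T\phi=\sum_i\varepsilon_iU_i(\varepsilon_i\phi)$.

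Let $w\in A_{p,(p_-,p_+)}$. Since $q_-\geq1$, we have $w^p\in A_{p/a}$ and $w^{-q'}\in A_{q'/b'}$. We use the Cauchy--Schwarz inequality in $i$, H\"older's inequality on $Q_0$ (recall that $q\leq p$), and \ref{U2} for $\ell^2$ (recall that $a,b'<2$). Then we apply \eqref{eq:khin} on each cube of generation $N$. For $v$ close to $1$ this gives
\begin{align*}
\Bigl|\int(T\phi)\psi\Bigr|&\lesssim\bigl\|(\E_N(\varepsilon_i\phi))_i\bigr\|_{L^p_w(\ell^2)}\bigl\|(\E_N(\varepsilon_i\psi))_i\bigr\|_{L^{q'}_{1/w}(\ell^2)}\\
&\lesssim\|M_v\phi\|_{L^p_w}\|M_v\psi\|_{L^{q'}_{1/w}}\lesssim\|\phi\|_{L^p_w}\|\psi\|_{L^{q'}_{1/w}}.
\end{align*}
So these operators $T$ satisfy \eqref{eq:hypoff} uniformly. We have $T(\varepsilon_if_i)=\varepsilon_iU_if_i$. Pairing $\widetilde T(\sum_i\varepsilon_if_i\otimes\ind_{A_i})$ with $\sum_i\varepsilon_ig_i\otimes\ind_{A_i}$ proves \eqref{eq:Linfty}.

\textbf{Step 3: sparse forms on $L^2$.} We use a stopping argument as in \cite{HL19}. Starting from $Q_0$, let the children of a stopping cube $P$ be the maximal dyadic cubes $P'\subseteq P$ on which $\ip{\|f\|_X}_{a,P'}$ or $\ip{\|g\|_{X'}}_{b',P'}$ exceeds four times its value on $P$. The stopping cubes form a sparse family.

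On each child $P'$, replace $f$ by $\ip{f}_{a,P'}$ and $g$ by $\ip{g}_{b',P'}$. This does not change the terms of $\Lambda$ whose cube has $P$ as its smallest stopping ancestor. Since $X$ is $a$-convex and $X'$ is $b'$-convex, the new functions are bounded on $P$ by multiples of $\ip{\|f\|_X}_{a,P}$ and $\ip{\|g\|_{X'}}_{b',P}$. So \eqref{eq:Linfty}, rescaled to $P$, gives
\begin{equation}\label{eq:L2}
\Lambda(f,g)\lesssim\sum_P\ip{\|f\|_X}_{a,P}\ip{\|g\|_{X'}}_{b',P}|P|\lesssim\|f\|_{L^2(X)}\|g\|_{L^2(X')}.
\end{equation}

\textbf{Step 4: the $\UMD$ property.} Let $Z=((X^a)')^{(b/a)'}$, which is order continuous by Step 1. Put $\theta=\frac1a-\frac1b$, and define $e\in(1,\infty)$ by $\frac\theta e=\frac12-\frac1b$. For nonnegative functions on $S$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\phi^\theta H^{1/b}\|_X\leq\|\phi\|_{Z'}^\theta\|H\|_{L^1}^{1/b},\qquad\|\psi^\theta H^{1/a'}\|_{X'}\leq\|\psi\|_Z^\theta\|H\|_{L^1}^{1/a'}.
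\end{equation}
Let $\phi,\psi$ be step functions as in Step 2, with $\ind_{A_i}\in Z\cap Z'$. Let $\mc A$ act on the $i$-th component by $\mc A\phi_i=\sum_{Q\in\mc S_i}\ip{\phi_i}_{1,Q}\ind_Q$, and put
\[
D=\iint\phi\,\mc A\psi=\iint\psi\,\mc A\phi<\infty.
\]
Take $f=\phi^\theta(\phi\,\mc A\psi)^{1/b}$ and $g=\psi^\theta(\psi\,\mc A\phi)^{1/a'}$. For $Q\in\mc S_i$ we have
\[
\ip{f_i}_{a,Q}\geq\ip{\phi_i}_{1,Q}^{1/a}\ip{\psi_i}_{1,Q}^{1/b},\qquad\ip{g_i}_{b',Q}\geq\ip{\psi_i}_{1,Q}^{1/b'}\ip{\phi_i}_{1,Q}^{1/a'}.
\]
Therefore \eqref{eq:L2} and \eqref{eq:holder} give
\[
D\leq\Lambda(f,g)\lesssim\|\phi\|_{L^e(Z')}^\theta\|\psi\|_{L^{e'}(Z)}^\theta D^{1-\theta}.
\]
That is, $D\lesssim\|\phi\|_{L^e(Z')}\|\psi\|_{L^{e'}(Z)}$. The dyadic maximal function of each component is dominated pointwise by a sparse operator. So the dyadic maximal operator of $Q_0$ is bounded on $L^e(Z')$ and on $L^{e'}(Z)$. By scaling and shifted dyadic grids, the same holds for $M$. Hence $Z$ is $\UMD$ by \ref{U3}, which means that $X\in\UMD_{a,b}$.\qed

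\section{Applications}\label{sec:appl}

In this section $\gamma=0$, except at the end of Example \ref{ex:tuples}. Recall that $1/p^+=\sum_j1/p_j^+$.

\subsection{Mixed norms}

\begin{corollary}\label{cor:mixed}
Let $T$ be as in Theorem \ref{thm:main}. Let $X_j$ be a quasi-Banach function space over $(S_j,\mu_j)$ that belongs to $\UMD_{p_j^-,p_j^+}$ and to $\UMD_{t,p^+}$ for some $t>0$. Then, for the exponents and weights of that theorem,
\[
\bigl\|T\bigl(f_1(\cdot,\omega_1),\dots,f_m(\cdot,\omega_m)\bigr)\bigr\|_{L^p_w(X_1(X_2(\cdots X_m)))}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}_{w_j}(X_j)}.
\]
\end{corollary}

\begin{proof}
Take $S=\prod_jS_j$, and let $X_J$ be the iterated space in the coordinates $j\in J$. Then \eqref{eq:system} holds with equality. For small $t$, the space $((X_J^t)')^{(p^+/t)'}$ is an iterate of $\UMD$ function spaces. By \ref{U4} and \ref{U1}, $X_J\in\UMD_{t,p^+}\subseteq\UMD_{t,p_J^+}$.
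\end{proof}

One may take $X_j=\C$ for some of the $j$. One may also take $X_j=\ell^{a_j}$ with $p_j^-<a_j<p^+$, which gives Marcinkiewicz--Zygmund inequalities with unrelated exponents. In the full range $p_j^-=1$, $p_j^+=\infty$, the corollary holds for all $\UMD$ Banach function spaces. This is optimal, as the operator $(Hf_1)f_2\cdots f_m$ shows, where $H$ is the Hilbert transform.

\subsection{Positive bilinear maps}

\begin{corollary}\label{cor:positive}
Let $m=2$ and $p^+>1$, and let $T$ be a bilinear operator satisfying \eqref{eq:hyp}. Let $X_j\in\UMD_{p_j^-,p_j^+}$ and $Y\in\UMD_{t,p^+}$ for some $t>0$, over possibly different measure spaces. Then for every bounded positive bilinear map $B\colon X_1\times X_2\to Y$,
\[
T\otimes B\colon L^{p_1}_{w_1}(X_1)\times L^{p_2}_{w_2}(X_2)\to L^p_w(Y)
\]
is bounded for all exponents and weights as in Theorem \ref{thm:main}.
\end{corollary}

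\begin{proof}
Choose $r_j$, $s_j$ and $t<1$ as in the proof of Theorem \ref{thm:main}, with $s>1$ and $Y\in\UMD_{t,s}$. Then $Y(\ell^1)\in\UMD_{t,s}$ by \ref{U4}. Indeed, the relevant space is $((Y^t)')^{(s/t)'}(\ell^v)$ with $v=(1/t)'/(s/t)'\in(1,\infty)$.

Let $f_1=\sum_k\phi_k\otimes\ind_{A_k}$ and $f_2=\sum_l\psi_l\otimes\ind_{A_l'}$ be step functions, and put $b_{kl}=B(\ind_{A_k},\ind_{A_l'})\geq0$. Then $|(T\otimes B)(f_1,f_2)|\leq\sum_{k,l}|T(\phi_k,\psi_l)|b_{kl}$. Theorem \ref{thm:structure} and Lemma \ref{lem:transfer}, applied in $Y(\ell^1)$, give
\[
\|(T\otimes B)(f_1,f_2)\|_{L^p_w(Y)}\lesssim\bigl\|B(M_{r_1}f_1,\widetilde R_1f_2)+B(\widetilde R_2f_1,M_{r_2}f_2)\bigr\|_{L^p_w(Y)}.
\]
Now use the boundedness of $B$, \ref{U2}, and the case $m=1$ of the step function estimate proved for Theorem \ref{thm:main}.
\end{proof}

In the full range, this applies to all positive bilinear maps between $\UMD$ Banach function spaces. Examples are convolution between Lebesgue spaces and composition of Hilbert--Schmidt kernels.

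\subsection{Counterexamples}
We take $d=1$ and, except in the last paragraph of Example \ref{ex:tuples}, $p_j^-=1$ and $p_j^+=\infty$. In each example the hypotheses hold uniformly in $n$, while the norm of the extension tends to infinity.

\begin{example}[Families of tuples]\label{ex:tuples}
The triples $(|fH\phi|,|f|,|\phi|)$ satisfy the analogue of \eqref{eq:hyp}. Let $I_1,\dots,I_n$ be the intervals of length $1/n$ partitioning $[0,1)$, with centres $x_k$. Put $f_k=\ind_{I_k}$ and $\phi_k=\operatorname{sgn}(x_k-\cdot)\ind_{[0,1)}$. Then $\|(f_k)\|_{\ell^2}=\ind_{[0,1)}$, and $|\phi_k|=\ind_{[0,1)}$ does not depend on $k$. But $\|(f_kH\phi_k)\|_{\ell^2}\gtrsim\log n$ on $[\frac14,\frac34]$. So for tuples, Theorem \ref{thm:main} fails already with $X_1=X=\ell^2$ and $X_2=\C$.

Similarly, for $\gamma=-1/u<0$ the operators $T_kf=n^{1/u}\ind_{I_k}f$ satisfy \eqref{eq:hypoff} with constant $1$. Yet $\|(T_kf_k)\|_{L^q(\ell^2)}=n^{1/u}$.
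\end{example}

\begin{example}[Positivity is needed]
Hoeffding's inequality and a net argument give signs $b_{ijk}$ such that the bilinear map $B\colon\ell^2_n\times\ell^2_n\to\ell^2_n$ with coefficients $n^{-1/2}b_{ijk}$ has norm $O(1)$. By \eqref{eq:khin} and Remark \ref{rem:local}, the operators
\[
T(f_1,f_2)=n^{-1/2}\sum_{i,j,k}b_{ijk}\Bigl(\int f_1\varepsilon_i\Bigr)\Bigl(\int f_2\varepsilon_j\Bigr)\varepsilon_k
\]
satisfy \eqref{eq:hyp} uniformly. For $f=(\varepsilon_i)_{i=1}^n$ we have $(T\otimes B)(f,f)=nf$, whereas $\|f\|_{\ell^2}=\sqrt n$ on $Q_0$. So Corollary \ref{cor:positive} fails for general bounded $B$, even on Hilbert spaces.
\end{example}

\begin{example}[Intermediate spaces are needed]\label{ex:three}
Let $S$ consist of the pairs $(\pi,k)$, where $\pi$ is a permutation of $[n]$ and $k\in[n]$. Let $X_1$ be $\ell^2$ in the variable $\pi$, let $X_2$ be $\ell^4$ in the variable $k$, and let $X_3$ be $\ell^4$ in the variable $\pi(k)$. By H\"older's inequality, multiplication maps $X_1\times X_2\times X_3$ contractively into $X=\ell^2(S)$.

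Let $\zeta_{kl}$ be independent standard Gaussian variables on $Q_0$, and put
\[
T(f_1,f_2,f_3)=f_1\sum_{k,l}\Bigl(\int f_2\varepsilon_k\Bigr)\Bigl(\int f_3\varepsilon_l\Bigr)\zeta_{kl}.
\]
By Remark \ref{rem:local} and H\"older's inequality, $T$ satisfies \eqref{eq:hyp} uniformly. Take $f_2=f_3=(\varepsilon_k)_{k=1}^n$, each of norm $n^{1/4}$. For $x\in Q_0$, let $f_1(x,\cdot)$ be the indicator of a permutation that maximizes $\sum_k\zeta_{k\pi(k)}(x)^2$. Choosing $\pi(1),\pi(2),\dots$ greedily shows that this maximum has expectation at least $cn\log n$. Thus $\|\widetilde T(f_1,f_2,f_3)\|_{L^2(X)}\gtrsim\sqrt{n\log n}$, while the norms of the three inputs have product $\sqrt n$.

So for $m\geq3$ it is not enough that $X_1,\dots,X_m$ and $X$ are $\UMD$ spaces. In particular, Corollary \ref{cor:positive} has no trilinear analogue without conditions on the partial products.
\end{example}

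\end{document}
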